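\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\td}{\operatorname{td}}
\title{Local minima of a matrix: an isoperimetric method for dissections of the square grid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A \emph{local minimum} of a matrix is an entry smaller than its horizontal and vertical neighbours. Let $q(n)$ be the number of entries that a deterministic algorithm has to read, in the worst case, to find one in an $n\times n$ matrix. This quantity is closely tied to the treedepth $\td(G_n)$ of the $n\times n$ grid. We prove that both are at least $2.1n$ for large $n$, improving the previous lower bound $(5/3-o(1))n$. The proof applies isoperimetric inequalities at all scales of a dissection, and combines them with a potential function on its tree. The best known upper bound on $\td(G_n)$ is $2.519n$. Our result closes about half of the gap, but does not determine the leading constant.
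\end{abstract}

\noindent\textbf{Keywords.} Local search; treedepth; vertex ranking; grid graph; isoperimetric inequality.\\
\textbf{2020 Mathematics Subject Classification.} 05C15, 05C35, 68Q17.

\section{Introduction}
A \emph{dissection} of a connected graph $G$ is a rooted tree whose nodes are connected vertex sets. The root is $V(G)$. In each node $C$ one vertex $v(C)$ is chosen, and the children of $C$ are the components of $G[C]-v(C)$. The \emph{depth} of a vertex is the number of nodes containing it, and the \emph{treedepth} of $G$ is
\[
 \td(G)=\min_{\text{dissections}}\ \max_{z\in V(G)}\operatorname{depth}(z).
\]
Let $G_n$ be the grid on $[n]^2$, in which two points are adjacent if their distance is $1$. Suppose that distinct real numbers are placed on its vertices. We write $q(n)$ for the least number of queries with which a deterministic algorithm can always find a vertex whose value is smaller than the values of all its neighbours. Llewellyn, Tovey and Trick~\cite{LTT89} related this problem to a game of separating the graph. Their argument gives $q(n)\ge\td(G_n)-1$.

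Recursive separation of the grid goes back to George's nested dissection of sparse matrices~\cite{George73}. Treedepth is also known as the vertex ranking number, the ordered or unique-maximum chromatic number, and the minimum height of an elimination tree; see~\cite{CT11,NO06}.

Removing the middle row, then half of the middle column, and repeating, gives $\td(G_n)\le3n+O(\log n)$. Diagonal cuts do better, and the problem is to find the correct leading constant. Llewellyn and Tovey~\cite{LT93} showed that $q(n)$ lies asymptotically between $\sqrt2\,n$ and $2.554n$; see also Alth\"ofer and Koschnick~\cite{AK93}. Bar-Noy, Cheilaris, Lampis, Mitsou and Zachos~\cite{BCLMZ12} obtained the upper bound $2.519n$ for $\td(G_n)$. The best lower bound known to us is
\[
 \td(G_n)\ge(5/3-o(1))\,n,
\]
due to Cheilaris and T\'oth~\cite{CT11}. Linear lower bounds were also proved by Chen~\cite{Chen12}.

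We estimate the average depth instead of the maximum. The average is an integral, over all scales, of the number of vertices removed before every piece has shrunk to the given scale. The same decomposition by scales was used by Charikar and Chatziafratis~\cite{CC17} for hierarchical clustering. At one scale, the number of removed vertices is controlled by the perimeters of the pieces. Here we give the frame of the grid a reduced weight, as in Winterbottom's treatment of a crystal resting on a wall~\cite{Win67}, and we let this weight depend on the scale. Estimating each scale separately would lose too much, because a piece keeps its perimeter over the whole range of scales between its own size and that of its parent. A potential function records this and gives the following.

\begin{theorem}\label{thm:main}
In every dissection of $G_n$, the average depth of a vertex is at least $2.101n-O(n^{5/6})$. In particular, $\td(G_n)\ge2.1n$ for all sufficiently large $n$.
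\end{theorem}

The bound carries over to the search problem.

\begin{theorem}\label{thm:query}
For all sufficiently large $n$, we have $q(n)\ge2.1n$.
\end{theorem}

We prove Theorem~\ref{thm:main} in Sections~\ref{sec:pieces}--\ref{sec:potential}, leaving the geometric Lemma~\ref{lem:frame} to Appendix~\ref{sec:geometry}. Theorem~\ref{thm:query} is deduced in Section~\ref{sec:query}.

\section{Pieces of the grid and their boundaries}\label{sec:pieces}
Put $N=n^2$. For $X\subseteq[n]^2$, let $p(X)$ be the number of points of $[n]^2\setminus X$ adjacent to $X$. Let $b(X)$ be the number of points of $\mathbb Z^2\setminus[n]^2$ at distance $1$ from $X$. There are $4n$ outside points at distance $1$ from the grid, and each has exactly one neighbour in it. Hence, for pairwise disjoint sets $X_1,\ldots,X_m$,
\begin{equation}\label{eq:frame}
 b(X_1)+\dots+b(X_m)\le4n.
\end{equation}

We need two isoperimetric inequalities. The first one is suited to small pieces.

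\begin{lemma}\label{lem:frame}
Let $X\subseteq[n]^2$ be nonempty and connected, and let $0\le e\le1/2$. Then
\[
 p(X)+(1-e)\,b(X)\ \ge\ \min\Bigl\{\sqrt{8(1-e^2)|X|},\ \frac{3n}2\Bigr\}-8.
\]
\end{lemma}

The second one ignores the frame. It follows from a theorem of Bollob\'as and Leader~\cite{BL91}: among the subsets of $[n]^2$ of a given size, $p$ is minimized by an initial segment of the simplicial order. This order lists the points by increasing coordinate sum, and runs along each diagonal from one end to the other.

\begin{lemma}\label{lem:BL}
Every $X\subseteq[n]^2$ satisfies $p(X)\ge\sqrt{2\min\{|X|,N-|X|\}}-2$.
\end{lemma}

\begin{proof}
We may assume that $X$ is a nonempty proper initial segment. Suppose that the first point outside $X$ lies on a diagonal with $d$ points. Then $\min\{|X|,N-|X|\}\le d(d+1)/2$, so the square root in the statement is at most $d+1$. Every point of this diagonal outside $X$ is adjacent to $X$. Every point of the diagonal in $X$, with at most one exception, has a right neighbour on the next diagonal. Thus $p(X)\ge d-1$.
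\end{proof}

\section{Defining the scales and setting up the estimate}\label{sec:scales}
We use four thresholds $s_1>s_2>s_3>s_4$, together with the following constants.
\begin{equation}\label{eq:table}
\begin{array}{c|ccccc}
 j&0&1&2&3&4\\\hline
 \sqrt{s_j}& &0.6&0.4&0.2&0.07\\
 \omega_j&0&1/2&2/3&5/6&1\\
 k_j&\sqrt2&\sqrt6&8/3&\sqrt{70}/3&\sqrt8
\end{array}
\end{equation}
For $j\ge1$ they satisfy
\begin{equation}\label{eq:kj}
 k_j^2=8\bigl(1-(1-\omega_j)^2\bigr),\qquad k_j\sqrt{s_j}\le3/2.
\end{equation}
For $0<x\le s\le1$, define
\begin{align*}
 \omega(s)&=\sum_{j\ge1:\ s\le s_j}(\omega_j-\omega_{j-1}),\\
 f(x,s)&=\sqrt{2\min\{x,1-x\}}+\sqrt x\sum_{j\ge1:\ s\le s_j}(k_j-k_{j-1}).
\end{align*}
The \emph{area} of a set $X\subseteq[n]^2$ is $|X|/N$. One should think of $\omega(s)$ as the weight of the frame at scale $s$, and of $nf(x,s)$ as the weighted perimeter guaranteed for a piece of area $x$.

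\begin{lemma}\label{lem:perimeter}
If $X$ is connected and has area $x$, where $0<x\le s\le1$, then
\[
 p(X)+\omega(s)\,b(X)\ge nf(x,s)-8.
\]
\end{lemma}

\begin{proof}
For $s>s_1$, this follows from Lemma~\ref{lem:BL}. Otherwise let $j$ be the largest index with $s\le s_j$. Since $x\le s_1<1/2$, we have $f(x,s)=k_j\sqrt x$ and $\omega(s)=\omega_j$. Now apply Lemma~\ref{lem:frame} with $e=1-\omega_j$, and use \eqref{eq:kj}.
\end{proof}

A piece of area $x$ whose parent has area $a$ is present at all scales between $x$ and $a$. We therefore give it the weight
\[
 W(x,a)=\frac12\int_x^af(x,s)\,ds.
\]
This is nonnegative and nondecreasing in $a$.

\section{Counting along the tree}\label{sec:tree}
In this section we reduce Theorem~\ref{thm:main} to the next lemma, which concerns real numbers only. It is proved in Section~\ref{sec:potential}.

\begin{lemma}\label{lem:potential}
There are a function $g\colon[0,1]\to\mathbb R$ with $g(0)=0$ and a constant $K$ with the following properties.
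\begin{itemize}
\item[(i)] If $0\le a'\le a\le1$, then $g(a)-g(a')\le K\sqrt a\,(a-a')$.
\item[(ii)] If $x_1,\ldots,x_m>0$ and $a=x_1+\dots+x_m\le1$, then
\[
 \boxed{\,g(a)\le\sum_{i=1}^m\bigl(g(x_i)+W(x_i,a)\bigr).\,}
\]
\item[(iii)] $g(1)-2\int_0^1\omega(s)\,ds>2.101$.
\end{itemize}
\end{lemma}

Fix a dissection of $G_n$, where $n$ is large, and let $h$ be its average depth. We may assume that $h\le3n$. Write $a(C)$ for the area of a node $C$, and $C^+$ for its parent. Every vertex is chosen in exactly one node, so there are $N$ nodes. For $0<s<1$, put
\[
 R(s)=\{v(C):a(C)>s\}.
\]
Counting the pairs consisting of a node and one of its vertices gives
\begin{equation}\label{eq:average}
 h=\sum_Ca(C)=\int_0^1|R(s)|\,ds.
\end{equation}

Let $M=\lceil n^{1/3}\rceil$, and call a node \emph{big} if it has at least $M$ vertices. Let $\mathcal P(s)$ be the family of big nodes $X$, other than the root, for which $a(X)\le s<a(X^+)$. The members of $\mathcal P(s)$ are connected, pairwise disjoint, and disjoint from $R(s)$. Every neighbour of such a set $X$ was chosen in a proper ancestor of $X$, and so belongs to $R(s)$.

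Contract each member of $\mathcal P(s)$ to a vertex, and keep only the adjacencies between these vertices and $R(s)$. The result is a simple bipartite planar graph with $\sum_{X\in\mathcal P(s)}p(X)$ edges. Such a graph has at most twice as many edges as vertices, so
\[
 |R(s)|\ge\frac12\sum_{X\in\mathcal P(s)}\bigl(p(X)-2\bigr).
\]
By Lemma~\ref{lem:perimeter} and \eqref{eq:frame}, it follows that
\[
 |R(s)|\ge\frac12\sum_{X\in\mathcal P(s)}\bigl(nf(a(X),s)-10\bigr)-2n\omega(s).
\]
At most one member of $\mathcal P(s)$ has area greater than $1/2$. All the others satisfy $nf(a(X),s)\ge\sqrt{2|X|}\ge\sqrt{2M}$. With $\varepsilon=10/\sqrt{2M}=O(n^{-1/6})$, we get
\[
 |R(s)|\ge(1-\varepsilon)\,\frac n2\sum_{X\in\mathcal P(s)}f(a(X),s)-5-2n\omega(s).
\]
Integrating over $s$ and using \eqref{eq:average} gives
\begin{equation}\label{eq:reduction}
 h\ge(1-\varepsilon)\,n\,\Sigma-5-2n\int_0^1\omega(s)\,ds,
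 \qquad
 \Sigma=\sum_XW\bigl(a(X),a(X^+)\bigr),
\end{equation}
where the sum runs over all big nodes other than the root.

It remains to estimate $\Sigma$. Let $C$ be a big node, let $X_1,\ldots,X_m$ be its big children (possibly $m=0$), and let $a'$ be their total area. A node has at most four children, so $a(C)-a'\le4M/N$. Apply (i) to $a'\le a(C)$, and then (ii) to the areas of the $X_i$. Since $W$ is nondecreasing in its second argument,
\[
 g(a(C))\le\sum_{i=1}^m\Bigl(g(a(X_i))+W\bigl(a(X_i),a(C)\bigr)\Bigr)+\frac{4KM}N\sqrt{a(C)}.
\]
When we add these inequalities over all big nodes, every value of $g$ cancels except the one at the root. By the Cauchy--Schwarz inequality, $\sum_C\sqrt{a(C)}\le\sqrt{Nh}=O(n^{3/2})$. Hence
\[
 \Sigma\ge g(1)-O(n^{-1/6}).
\]
Substituting this into \eqref{eq:reduction} and using (iii), we obtain $h\ge2.101n-O(n^{5/6})$. So Theorem~\ref{thm:main} follows from Lemma~\ref{lem:potential}.

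\section{The potential argument}\label{sec:potential}
We construct one potential for each term of $f$, and then add them. Set
\[
 \beta=\frac{1+\sqrt2}2,\qquad c=\sqrt2\,\beta=1+\frac1{\sqrt2},\qquad\lambda=2^{1/4}<\beta.
\]
Everything rests on the following inequality, which is an equality for a split into two equal parts.

\begin{lemma}\label{lem:split}
Let $x,r>0$ and $a=x+r$. Then
\begin{equation}\label{eq:two}
 \frac{r\sqrt x+x\sqrt r}{\sqrt2}-c\bigl(a^{3/2}-x^{3/2}-r^{3/2}\bigr)
 \ \ge\ 0.56\sqrt{\frac{xr}a}\,\bigl(\sqrt r-\sqrt x\bigr)^2.
\end{equation}
Moreover, if $x_1,\ldots,x_m>0$ and $a=x_1+\dots+x_m$, then
\begin{equation}\label{eq:many}
 \beta a^{3/2}\le\sum_{i=1}^m\Bigl(\beta x_i^{3/2}+\frac12\sqrt{x_i}\,(a-x_i)\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
Both sides of \eqref{eq:two} are homogeneous of degree $3/2$, so take $a=1$. Put $u=\sqrt x$, $v=\sqrt r$ and $w=u+v\in(1,\sqrt2\,]$. Then
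\[
 uv=\frac{w^2-1}2,\qquad 1-u^3-v^3=\frac{(w-1)^2(w+2)}2,\qquad(v-u)^2=2-w^2.
\]
The left side of \eqref{eq:two} is therefore
\[
 \frac{(w-1)(\sqrt2-w)(w+1+\sqrt2)}2
 =uv\,(v-u)^2\,\frac{w+1+\sqrt2}{(w+1)(w+\sqrt2)}.
\]
The last fraction decreases with $w$, and at $w=\sqrt2$ it equals $0.5606\ldots$. This proves \eqref{eq:two}.

Inequality \eqref{eq:many} is trivial for $m=1$. For $m\ge2$, put $y=a-x_m$. Dividing \eqref{eq:two} by $\sqrt2$ and dropping its right side, we get
\[
 \beta a^{3/2}\le\beta y^{3/2}+\beta x_m^{3/2}+\tfrac12\,y\sqrt{x_m}+\tfrac12\,x_m\sqrt y.
\]
Now apply induction to $y=x_1+\dots+x_{m-1}$, and use $\sqrt y\le\sum_{i<m}\sqrt{x_i}$.
\end{proof}

We first treat the terms of $f$ that are present only below a threshold $t\in(0,1)$. Write $z_+=\max\{z,0\}$, and define
\[
 \gamma_t(a)=\begin{cases}\beta a^{3/2}&\text{if }a\le t,\\ \lambda\sqrt t\,a&\text{if }a>t.\end{cases}
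\]

\begin{lemma}\label{lem:threshold}
If $x_1,\ldots,x_m>0$ and $a=x_1+\dots+x_m$, then
\[
 \gamma_t(a)\le\sum_{i=1}^m\Bigl(\gamma_t(x_i)+\frac12\sqrt{x_i}\,\bigl(\min\{a,t\}-x_i\bigr)_+\Bigr).
\]
\end{lemma}

\begin{proof}
For $a\le t$, this is \eqref{eq:many}. For $a>t$, it is enough to show that the $i$th summand is at least $\lambda\sqrt t\,x_i$. If $x_i>t$, equality holds. If $x_i\le t$, the summand equals
\[
 \frac{x_i^{3/2}}{\sqrt2}+\frac{t\sqrt{x_i}}2,
\]
and this is at least $\lambda\sqrt t\,x_i$ by the AM--GM inequality.
\end{proof}

We turn to the first term of $f$. A piece of area greater than $1/2$ may have a short boundary, and we compensate for this by lowering the potential of large pieces. Define
\[
 \gamma(a)=ca^{3/2}-\theta(a),\qquad
 \theta(a)=\begin{cases}0&\text{if }a\le3/4,\\ \frac1{64}+0.146\,(a-\frac34)&\text{if }a>3/4.\end{cases}
\]

\begin{lemma}\label{lem:top}
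If $x_1,\ldots,x_m>0$ and $a=x_1+\dots+x_m\le1$, then
\[
 \gamma(a)\le\sum_{i=1}^m\Bigl(\gamma(x_i)+\sqrt{\frac{\min\{x_i,1-x_i\}}2}\,(a-x_i)\Bigr).
\]
\end{lemma}

\begin{proof}
The case $m=1$ is trivial. If all parts are at most $1/2$, multiply \eqref{eq:many} by $\sqrt2$ and use $\theta\ge0$. So suppose that $m\ge2$ and $r=x_m>1/2$, and put $x=a-r$. Apply \eqref{eq:many} to the other parts. As in the proof of Lemma~\ref{lem:split}, their summands add up to at least $cx^{3/2}+r\sqrt{x/2}$. It therefore suffices to show that
\begin{equation}\label{eq:D}
 D:=c\bigl(a^{3/2}-x^{3/2}-r^{3/2}\bigr)-\frac{r\sqrt x+x\sqrt{1-r}}{\sqrt2}\ \le\ \theta(a)-\theta(r).
\end{equation}
Put $d=\sqrt r-\sqrt{1-r}$ and $w=\sqrt r+\sqrt{1-r}$. Then $0<d<1$, $dw=2r-1$ and $d^2+w^2=2$. By \eqref{eq:two},
\begin{equation}\label{eq:ratio}
 \frac Dx\le\frac d{\sqrt2}-0.56\sqrt{\frac r{ax}}\,\bigl(\sqrt r-\sqrt x\bigr)^2.
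\end{equation}
We derive three estimates from this.

\begin{itemize}
\item We have $D/x\le0.146$. Indeed, $a\le1$ and $x\le1-r<1/2$. Hence $\sqrt r-\sqrt x\ge d$ and
\[
 \sqrt{\frac r{ax}}\ge\sqrt{\frac r{1-r}}=1+\frac d{\sqrt{1-r}}\ge1+\sqrt2\,d.
\]
So $D/x\le d/\sqrt2-0.56d^2-0.56\sqrt2\,d^3$. This cubic is concave for $d\ge0$. Its maximum is attained at $d=0.3585\ldots$ and equals $0.1450\ldots$.

\item We have $D/x\le r-1/2$. The previous bound gives $D/x\le d/\sqrt2-0.56d^2$, while
\[
 \frac d{\sqrt2}-\Bigl(r-\frac12\Bigr)=\frac{d(\sqrt2-w)}2=\frac{d^3}{2(\sqrt2+w)}\le0.56d^2.
\]

\item If $a\le3/4$, then $D\le0$. Put $y=r-1/2$. In this case $x<1/4$, so $\sqrt{r/(ax)}>1.6$. Also $r-x\ge1/4+2y$, and thus
\[
 \bigl(\sqrt r-\sqrt x\bigr)^2\ge\frac{(r-x)^2}{2a}\ge\frac23\Bigl(\frac14+2y\Bigr)^2\ge\frac43\,y.
\]
The term subtracted in \eqref{eq:ratio} is therefore at least $1.19y$. On the other hand, $r\le3/4$ implies $w>1.36$, so $d/\sqrt2=\sqrt2\,y/w<1.04y$.
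\end{itemize}

The third estimate proves \eqref{eq:D} when $a\le3/4$, and the first proves it when $r>3/4$. In the remaining case $r\le3/4<a$, write $x=(a-3/4)+(3/4-r)$. The first two estimates give
\[
 D\le0.146\Bigl(a-\frac34\Bigr)+\Bigl(\frac34-r\Bigr)\Bigl(r-\frac12\Bigr)\le0.146\Bigl(a-\frac34\Bigr)+\frac1{64}=\theta(a),
\]
and $\theta(r)=0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:potential}]
Take
\[
 g=\gamma+\sum_{j=1}^4(k_j-k_{j-1})\,\gamma_{s_j}.
\]
Both $ca^{3/2}-\gamma(a)$ and $\beta a^{3/2}-\gamma_t(a)$ are nondecreasing functions of $a$. Since $a^{3/2}-a'^{\,3/2}\le\frac32\sqrt a\,(a-a')$, property (i) follows.

By the definition of $f$,
\[
 W(x,a)=\sqrt{\frac{\min\{x,1-x\}}2}\,(a-x)+\sum_{j=1}^4(k_j-k_{j-1})\,\frac{\sqrt x}2\bigl(\min\{a,s_j\}-x\bigr)_+.
\]
The coefficients $k_j-k_{j-1}$ are positive, so (ii) is a sum of Lemma~\ref{lem:top} and four instances of Lemma~\ref{lem:threshold}.

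Finally,
\[
 g(1)-2\int_0^1\omega(s)\,ds=\gamma(1)+\sum_{j=1}^4\Bigl(\lambda(k_j-k_{j-1})\sqrt{s_j}-2(\omega_j-\omega_{j-1})s_j\Bigr).
\]
Here $\gamma(1)=c-0.052125>1.65498$. With the values in \eqref{eq:table}, the four summands exceed
\[
 0.37869,\qquad0.04997,\qquad0.01573,\qquad0.00165,
\]
respectively. These five numbers add up to $2.10102$, which proves (iii).
\end{proof}

The proof of Theorem~\ref{thm:main} is now complete.

\section{A lower bound for finding a local minimum}\label{sec:query}
We recall the adversary of Llewellyn, Tovey and Trick~\cite{LTT89}, stated in terms of treedepth.

\begin{proof}[Proof of Theorem~\ref{thm:query}]
The adversary keeps a connected set $C$ of vertices whose values are not yet fixed. Initially $C=[n]^2$. All values outside $C$ are fixed, and all values inside $C$ will be smaller than these. Throughout, every vertex outside $C$ has either a neighbour in $C$ or a neighbour with a smaller fixed value.

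A query outside $C$ is answered with the fixed value. Suppose that $v\in C$ is queried and $|C|\ge2$. Let $C'$ be a component of $G_n[C]-v$ of largest treedepth, so that $\td(G_n[C'])\ge\td(G_n[C])-1$. The set $C\setminus C'$ is connected and contains $v$. The adversary gives it distinct values, smaller than all earlier ones, which increase along a spanning tree rooted at $v$. It then replaces $C$ by $C'$. As $v$ has a neighbour in $C'$, the invariant is preserved.

After fewer than $\td(G_n)-1$ queries we still have $|C|\ge2$. For each $z\in C$, the values on $C$ can be chosen to increase along a spanning tree rooted at $z$, and then $z$ is the only local minimum. So the algorithm cannot yet give an answer. Hence $q(n)\ge\td(G_n)-1$, and Theorem~\ref{thm:main} shows that this is at least $2.1n$ for large $n$.
\end{proof}

\section{Concluding Remarks}
Together with the upper bound of~\cite{BCLMZ12}, our result gives
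\[
 2.101\le\liminf_{n\to\infty}\frac{\td(G_n)}n\le\limsup_{n\to\infty}\frac{\td(G_n)}n\le2.519.
\]
We have not determined the constant, either for $\td(G_n)$ or for $q(n)$.

Our estimate treats every piece as if it could use two sides of the frame, although the grid has only four corners. It also allows a piece and both of its children to have isoperimetrically optimal shapes at the same time. Removing either relaxation should improve the bound. It would be especially interesting to know whether $\td(G_n)\ge(5/2-o(1))n$.

\appendix
\section{Proof of Lemma~\ref{lem:frame}}\label{sec:geometry}

\subsection{Counting the neighbours of a connected set}
Choose points $q_i=(x_i,y_i)\in X$, for $i=1,2,3,4$, which maximize $x+y$, $x-y$, $-x-y$ and $y-x$, respectively. Let $w_+$ and $w_-$ be the differences between the largest and smallest values of $x+y$ and of $x-y$ on $X$. Then
\begin{equation}\label{eq:widths}
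 w_++w_-=(x_1-x_4)+(y_1-y_2)+(x_2-x_3)+(y_4-y_3).
\end{equation}
We mark points of $\mathbb Z^2\setminus X$ by four rules.
\begin{itemize}
\item In each column $x$ with $x_4<x<x_1$, mark the point just above the highest point of $X$.
\item In each row $y$ with $y_2<y<y_1$, mark the point just right of the rightmost point of $X$.
\item In each column $x$ with $x_3<x<x_2$, mark the point just below the lowest point of $X$.
\item In each row $y$ with $y_3<y<y_4$, mark the point just left of the leftmost point of $X$.
\end{itemize}
All these rows and columns meet $X$, because $X$ is connected.

No point is marked twice. This is clear for the first and third rules, and for the second and fourth. Suppose that $z$ is marked by the first two rules. Then the rays going up and to the right from $z$ contain no point of $X$. These rays separate $q_1$ from the point of $X$ just below $z$, contradicting connectivity. The other three pairs of rules are symmetric to this one.

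Every marked point is counted by $p(X)$ or by $b(X)$. So \eqref{eq:widths} gives
\begin{equation}\label{eq:neighbours}
 p(X)+b(X)\ge w_++w_--4.
\end{equation}

\subsection{The contribution of the frame}
Let $\widehat X$ be the union of the closed unit squares centred at the points of $X$. It has Euclidean area $|X|$ and lies in the square $Q=[\frac12,n+\frac12]^2$. Let $B$ be the smallest rectangle containing $\widehat X$ whose sides have slopes $\pm1$. The horizontal and vertical extents of $B$ are both equal to
\[
 \sigma=\frac{w_++w_-+4}2,
\]
and its area is $(w_++2)(w_-+2)/2\le\sigma^2/2$.

Let $t_1$ be the height of the top vertex of $B$ above the line containing the top side of $Q$, with $t_1=0$ if the vertex is not above this line. Define $t_2,t_3,t_4$ in the same way for the right, bottom and left vertices, and put $T=t_1+t_2+t_3+t_4$.

Every side of $B$ contains a point of $\widehat X\subseteq Q$. Therefore, if $t_1>0$, the part of $B$ above the line is a triangle of area $t_1^2$, and its base is a segment of length $2t_1$ inside the top side of $Q$. The same holds in the other three directions. The four triangles lie outside $Q$ and have disjoint interiors. Every point counted by $b(X)$ corresponds to its own unit segment in one of their bases. We conclude that
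\[
 |X|\le\frac{\sigma^2}2-\sum_{i=1}^4t_i^2,\qquad b(X)\le2T,\qquad t_i\le\frac n2.
\]
Together with \eqref{eq:neighbours}, this gives
\begin{equation}\label{eq:weighted}
 p(X)+(1-e)\,b(X)\ge2(\sigma-eT)-8.
\end{equation}

Suppose first that at most two of the $t_i$ are positive. Then $\sum t_i^2\ge T^2/2$, so $2|X|\le\sigma^2-T^2$ and in particular $T\le\sigma$. From the identity
\[
 (\sigma-eT)^2-(1-e^2)(\sigma^2-T^2)=(e\sigma-T)^2
\]
we obtain $2(\sigma-eT)\ge\sqrt{8(1-e^2)|X|}$.

Otherwise two opposite ones are positive, say $t_1$ and $t_3$. Then $t_1+t_3=\sigma-n$. If $t_2$ and $t_4$ are both positive, we also have $t_2+t_4=\sigma-n$, and so
\[
 2(\sigma-eT)=2n+(2-4e)(\sigma-n)\ge2n.
\]
If only one of them is positive, then $t_2+t_4\le n/2$, and so
\[
 2(\sigma-eT)\ge2n+(2-2e)(\sigma-n)-en\ge\frac{3n}2.
\]
In every case, the lemma follows from \eqref{eq:weighted}. \qed

\end{document}
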